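# When is confluence of terminating logically constrained rewrite systems decidable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schöpf, Mitterwallner and Middeldorp proved that confluence of terminating logically constrained rewrite systems is undecidable over linear integer arithmetic. We replace this theorem by a classification of background theories. For systems without fresh variables, over any theory, the problem is decidable if and only if constraint satisfiability is decidable and the theory is recursively saturated for quantifier-free formulas. If satisfiability is decidable and saturation fails, the problem is $\Pi^0_1$-complete. Over theories with effective quantifier elimination, the same classification holds for all systems. We also show that one decreasing rule suffices for undecidability over the integers, and that without either hypothesis every computably enumerable degree occurs.

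## 1. Introduction

A logically constrained term rewrite system (LCTRS) [7] has rules $\ell\to r\ [\varphi]$. The constraint $\varphi$ is a quantifier-free formula interpreted in a fixed structure $M$, the *theory*. Every element of $M$ is available as a constant, called a *value*. A variable of a rule is *fresh* if it occurs in $r$ or $\varphi$ but not in $\ell$. We consider three problems.

- $\mathrm{Sat}(M)$: is a given constraint satisfiable in $M$?
- $\mathrm{CR}(M)$: is a given finite terminating LCTRS over $M$ confluent?
- $\mathrm{CR}_0(M)$: the restriction of $\mathrm{CR}(M)$ to systems without fresh variables.

By Newman's lemma, "confluent" may be replaced by "locally confluent" in both problems.

### Previous results

Confluence of finite terminating unconstrained systems is decidable (Knuth and Bendix [6]). Instantiating the rules extends this to finite theories.

Schöpf, Mitterwallner and Middeldorp [13, Theorem 1] showed that $\mathrm{CR}$ is undecidable for linear integer arithmetic. Their reduction from Post's correspondence problem uses an unbounded number of rules, and they single out fresh variables as a key cause of undecidability. Schöpf and Middeldorp [12] later introduced splitting of constrained critical pairs and showed by example that it may have to be repeated infinitely often.

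To my knowledge, no characterisation of the theories with a decidable confluence problem was known, nor decidability for any theory with an infinite domain.

### New results

**Definition.** A *clock* for $M$ is a computable sequence of constraints $\varphi_0,\varphi_1,\dots$ such that:

1. the whole sequence contains only finitely many variables and finitely many symbols, values included;
2. every finite set of its members has a common solution in $M$;
3. the whole sequence has no common solution in $M$.

A *universal clock* is defined in the same way with universal formulas, except that only the number of *free* variables must be finite.

For example, $x\ne0,\ x\ne0+1,\ x\ne0+1+1,\dots$ is a clock for $(\mathbb N,+1)$. Having no clock is the quantifier-free form of recursive saturation [2].

We say that $M$ has *effective quantifier elimination* if it has finitely many sorts and non-value symbols, and an algorithm turns every existential formula into an equivalent constraint. The algorithm may introduce no new free variables, and no new values outside a fixed finite set.

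**Theorem 1 (classification).** Let $M$ be any theory.

- **(a)** $\mathrm{CR}_0(M)$ is decidable if and only if $\mathrm{Sat}(M)$ is decidable and $M$ has no clock.
- **(b)** If $M$ has effective quantifier elimination, the same equivalence holds for $\mathrm{CR}(M)$.
- **(c)** If $M$ has a clock, then $\mathrm{CR}_0(M)$ is $\Pi^0_1$-hard. This holds already for left-linear systems that have one constrained critical pair up to symmetry and differ from each other in only one rule. If $\mathrm{Sat}(M)$ is also decidable, then $\mathrm{CR}_0(M)$ and $\mathrm{CR}(M)$ are $\Pi^0_1$-complete.
- **(d)** If truth of $\forall\exists$-sentences in $M$ is decidable and $M$ has no universal clock, then $\mathrm{CR}(M)$ is decidable.

**Theorem 2 (concrete theories).**

- **(a)** $\mathrm{CR}_0$ is $\Pi^0_1$-hard for $(\mathbb N,+1)$, $(\mathbb Z,+1)$, $(\mathbb Z,+)$, $(\mathbb Q^d,+)$ with $d\ge1$, words over a nonempty finite alphabet with concatenation, and every infinite field of finite transcendence degree. The same holds for all their expansions.
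- **(b)** $\mathrm{CR}_0$ is undecidable for every expansion of a nontrivial ordered abelian group. This includes nonstandard models of Presburger arithmetic and non-Archimedean ordered fields.
- **(c)** $\mathrm{CR}$ is decidable for $(\mathbb N,<)$, $(\mathbb Z,<)$, and every $\omega$-categorical theory with decidable $\forall\exists$-sentences, such as pure equality and $(\mathbb Q,<)$.
- **(d)** $\mathrm{CR}$ is decidable for the rational vector space $(\mathbb Q^{(\omega)},+)$ of countably infinite dimension, and for every computable algebraically closed field of infinite transcendence degree.

Thus fresh variables are not needed for the undecidability in [13]. Moreover, decidability is not determined by the first-order theory of $M$. The fields $\overline{\mathbb Q}$ and $\overline{\mathbb Q(t_1,t_2,\dots)}$ are elementarily equivalent, yet confluence is undecidable over the first and decidable over the second.

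Over the theory used in [13], the hard instances can be made very small.

**Theorem 3 (one rule).** Over linear integer arithmetic, confluence is $\Pi^0_1$-complete for systems consisting of a single rule $f(x)\to f(y)\ [\varphi]$ in which $\varphi$ implies $0\le y<x$.

Finally, the hypothesis of Theorem 1(b) cannot be dropped.

**Theorem 4 (limits).**

- **(a)** Let $S$ be the successor *relation*. Then $\mathrm{CR}_0(\mathbb N,S)$ is decidable, but $\mathrm{CR}(\mathbb N,S)$ is $\Pi^0_1$-complete.
- **(b)** For every computably enumerable (c.e.) set $A$ there is a theory $M_A$ such that $\mathrm{Sat}(M_A)$ is decidable and $\mathrm{CR}(M_A)$ is Turing equivalent to $A$.

For systems with fresh variables over theories without quantifier elimination, we therefore claim only the sufficient conditions in Theorem 1(c) and (d).

**Sources of ideas.** Bounding computations by compactness is familiar from the unwind property of program schemes [4, 5]. The normalisation in Section 3.1 is Craig's trick. Theorem 2(b) uses a Tennenbaum-style argument (compare [8]). The treatment of $(\mathbb Z,<)$ uses the monotonicity behind gap-order constraints [11]. Theorem 3 uses the prime-power coding of Minsky [10] and Conway [3].

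## 2. Preliminaries

We use the setting of [13] and standard facts from [1]: Newman's lemma, the critical pair lemma, confluence of orthogonal systems, and the lexicographic path order (LPO).

**Theories.** A theory is a countable many-sorted structure with nonempty sorts. It has a sort $\mathsf{bool}$, the Boolean connectives, and equality on each sort. Values correspond bijectively to elements. The other theory symbols, including predicates, are called *operations*.

Symbols are effectively coded, but operations are not assumed computable. Familiar structures carry their usual codings. A *constraint* is a term of sort $\mathsf{bool}$ built from theory symbols and variables. All formulas and sentences may contain values.

**Rewriting.** An LCTRS $R$ is a finite set of rules $\ell\to r\ [\varphi]$. It may use finitely many additional sorts and *term symbols*, and the root of $\ell$ must be a term symbol. We omit the constraint $\mathsf{true}$.

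The *logical variables* of a rule are those in $\mathrm{Var}(\varphi)\cup(\mathrm{Var}(r)\setminus\mathrm{Var}(\ell))$. They have theory sorts. There are two kinds of step:

- A rule step replaces a subterm $\ell\sigma$ by $r\sigma$, where $\sigma$ maps the logical variables to values and satisfies $\varphi$.
- A calculation step replaces an operation applied to values by the resulting value. It is an application of the *calculation rule* $f(\bar x)\to y\ [y=f(\bar x)]$.

Instantiating the logical variables of all these rules in all permitted ways gives an ordinary, usually infinite, rewrite system $\overline R$. It has the same rewrite relation as $R$ [13, Lemma 1]. Termination and confluence refer to all terms, including those with variables.

**Decision problems.** Termination is a promise. "Decidable" means that some algorithm halts with the correct answer on every terminating input. Membership in $\Pi^0_1$ means that non-confluence is semi-decidable on such inputs. All our reductions produce terminating systems.

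**Critical pairs** [13, Definition 2]. Take variable-disjoint variants $\ell_i\to r_i\ [\varphi_i]$, $i=1,2$, of rules or calculation rules. Let $p$ be a non-variable position of $\ell_2$. Let $\sigma$ be a most general unifier of $\ell_1$ and $\ell_2|_p$ that maps logical variables to values or variables. A root overlap of a rule with itself is excluded if $\mathrm{Var}(r_1)\subseteq\mathrm{Var}(\ell_1)$. The resulting *constrained critical pair* is
$$\ell_2\sigma[r_1\sigma]_p\approx r_2\sigma\ [\varphi],$$
where $\varphi$ is $(\varphi_1\wedge\varphi_2)\sigma$ together with $y=y$ for the remaining logical variables $y$.

We discard the trivial overlaps of calculation rules with themselves, and we keep pairs with unsatisfiable constraints. The set of pairs is then finite and computable from $R$. A *value instance* of $s\approx t\ [\varphi]$ is a pair $(s\alpha,t\alpha)$, where $\alpha$ assigns values to $\mathrm{Var}(\varphi)$ and satisfies $\varphi$.

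**Lemma 5.** A terminating LCTRS is confluent if and only if all value instances of its constrained critical pairs are joinable.

*Proof.* Every value instance comes from a peak, so the condition is necessary. By [13, Theorem 2], every critical pair of $\overline R$ is a substitution instance of a value instance of a constrained critical pair. Sufficiency follows from the critical pair lemma and Newman's lemma. ∎

## 3. A clock makes confluence undecidable

Fix a clock $(\varphi_n)$ with variables $\bar x=x_1,\dots,x_k$. Given values $\bar a$, our system will test the clock at $\bar a$ and watch a Turing machine until the clock fails. We need termination and control of critical pairs on *all* terms, not only on intended configurations. We therefore first build a total evaluator for the clock.

### 3.1. Making the clock primitive recursive

Let $G$ be a finite set containing $\bar x$, the symbols of the clock, $\wedge$ and $\mathsf{true}$. For each sort $\iota$ occurring in their types, also put a value $d_\iota$ of that sort in $G$. List the members of $G$ with result sort $\iota$ as $g_{\iota,0},\dots,g_{\iota,m_\iota}$.

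Fix a standard Gödel numbering $\#$ of terms over $G$ with $\mathrm{height}(t)\le\#t$, where leaves have height 1. There are primitive recursive functions $\mathrm{hd}$ and $\mathrm{arg}_i$ such that, for $t=g_{\iota,j}(t_1,\dots,t_r)$,
$$\mathrm{hd}(\#t)=j,\qquad \mathrm{arg}_i(\#t)=\#t_i .$$

Fix a machine computing $i\mapsto\#\varphi_i$. Let $\psi_n$ be the conjunction of $\mathsf{true}$ and those $\varphi_i$, $i\le n$, whose computation finishes within $n$ steps. Step-bounded simulation is primitive recursive, so $c(n)=\#\psi_n$ is primitive recursive. Conditions 2 and 3 in the definition of a clock give:

- **(C1)** For every $N$, some tuple of values satisfies $\psi_0,\dots,\psi_N$.
- **(C2)** For every tuple $\bar a$ of values, $\psi_n(\bar a)$ is false for all sufficiently large $n$.

Let $h(e,n)$ be $1$ if the $e$-th Turing machine halts on empty input within $n$ steps, and $0$ otherwise. This function is also primitive recursive.

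### 3.2. The evaluator

Add a new sort $\mathsf{Nat}$ with constructors $\mathsf o$ and $\mathsf s$, and write $\underline n=\mathsf s^n(\mathsf o)$. Take primitive recursive definitions of $c$, $h$, $\mathrm{hd}$ and the finitely many $\mathrm{arg}_i$. Orient them from left to right, with a new symbol for each function defined. A symbol $F$ then has either one rule, for an initial function or a composition, or the two rules
$$F(\mathsf o,\bar y)\to F_1(\bar y),\qquad F(\mathsf s(n),\bar y)\to F_2(n,F(n,\bar y),\bar y).$$

For each sort $\iota$ above, add term symbols $\mathsf{sel}_\iota$ and $\mathsf{ev}_\iota$ with result sort $\iota$. With $m=m_\iota$ and variables $n,u$ of sort $\mathsf{Nat}$, their rules are
$$
\begin{aligned}
\mathsf{sel}_\iota(\underline j,y_0,\dots,y_m)&\to y_j\qquad(0\le j<m),\\
\mathsf{sel}_\iota(\mathsf s^m(u),y_0,\dots,y_m)&\to y_m,\\
\mathsf{ev}_\iota(\mathsf o,u,\bar x)&\to d_\iota,\\
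\mathsf{ev}_\iota(\mathsf s(n),u,\bar x)&\to\mathsf{sel}_\iota(\mathrm{hd}(u),b_0,\dots,b_m).
\end{aligned}
$$
Here $b_j=g_{\iota,j}$ if $g_{\iota,j}$ is a variable or a constant. If it has argument sorts $\kappa_1,\dots,\kappa_r$, then
$$b_j=g_{\iota,j}\bigl(\mathsf{ev}_{\kappa_1}(n,\mathrm{arg}_1(u),\bar x),\dots,\mathsf{ev}_{\kappa_r}(n,\mathrm{arg}_r(u),\bar x)\bigr).$$
Let $B$ consist of all rules of this subsection.

**Lemma 6.** The system $B$ is terminating and confluent. Its ground normal forms are numerals and values. For values $\bar a$, the normal form of $\mathsf{ev}_{\mathsf{bool}}(c(\underline n),c(\underline n),\bar a)$ is the truth value of $\psi_n(\bar a)$.

*Proof.* For termination, forget sorts and identify the symbols $\mathsf{ev}_\iota$, which all have arity $k+2$. Take a well-founded precedence in which:

- $\mathsf{ev}$ is above all other symbols;
- each primitive recursive symbol is above $\mathsf o$, $\mathsf s$ and the symbols from which it is defined;
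- every operation is above every value.

The left-to-right LPO orients all rules of $\overline B$. In each recursive call, the first argument drops from $\mathsf s(n)$ to $n$.

The system $\overline B$ is left-linear and has no critical pairs, so it is confluent. Every symbol other than $\mathsf o$, $\mathsf s$ and the values forms a redex when applied to numerals and values. This gives the description of ground normal forms.

Let $t$ be a term over $G$ of sort $\iota$, and let $N\ge\mathrm{height}(t)$. We claim that $\mathsf{ev}_\iota(\underline N,\underline{\#t},\bar a)$ reduces to the value of $t(\bar a)$. Apply the last rule, evaluate $\mathrm{hd}$, and select the branch belonging to the root of $t$. By induction on $t$, the arguments in that branch reduce to the values of the arguments of $t$. If the root is an operation, one calculation step finishes the reduction. Now take $t=\psi_n$ and $N=c(n)$. ∎

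### 3.3. The reduction

Add a sort $\mathsf{Out}$ and symbols $\mathsf{start}$, $\mathsf{loop}$ and $\mathsf{ok}$ with that result sort. Let $\chi$ be $\bigwedge_i x_i=x_i$; its only effect is to force the $x_i$ to be values. For $e\in\mathbb N$, let $R_e$ consist of $B$ and the rules
$$
\begin{aligned}
&(1)&\mathsf{loop}(\mathsf{true},\mathsf o,w,n,\bar x)&\to\mathsf{loop}\bigl(\mathsf{ev}_{\mathsf{bool}}(c(n),c(n),\bar x),\,h(w,n),\,w,\,\mathsf s(n),\,\bar x\bigr),\\
&(2)&\mathsf{loop}(\mathsf{false},u,w,n,\bar x)&\to\mathsf{ok},\\
&(3)&\mathsf{start}(\bar x)&\to\mathsf{ok}\quad[\chi],\\
&(4)&\mathsf{start}(\bar x)&\to\mathsf{loop}(\mathsf{true},\mathsf o,\underline e,\mathsf o,\bar x)\quad[\chi].
\end{aligned}
$$
The system is left-linear and has no fresh variables. Only rule (4) depends on $e$. The only overlap is between (3) and (4).

**Proposition 7.** Every $R_e$ is terminating. It is confluent if and only if machine $e$ does not halt.

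*Proof. Termination.* Every sort has a ground term, and rewriting is closed under substitution. It therefore suffices to exclude infinite ground reductions.

No symbol has an argument of sort $\mathsf{Out}$, so rules (1)–(4) apply only at the root. By Lemma 6, an infinite reduction uses these rules infinitely often. From some point on, its root symbol is $\mathsf{loop}$ and all its root steps use (1).

Steps below the root preserve the $B$-normal forms of the arguments. Hence the normal forms $\bar a$ of the last $k$ arguments never change. The normal form $\underline n$ of the fourth argument increases by one at each root step.

After the root step taken at $\underline n$, the first argument has as its normal form the truth value of $\psi_n(\bar a)$. Another use of (1) requires this to be $\mathsf{true}$. Thus $\psi_n(\bar a)$ holds for all large $n$, contradicting (C2).

*Confluence.* For values $\bar a$, put $L_n=\mathsf{loop}(\mathsf{true},\mathsf o,\underline e,\underline n,\bar a)$, and let $v_n$ be the truth value of $\psi_n(\bar a)$. By Lemma 5, $R_e$ is confluent exactly when $L_0\to^*\mathsf{ok}$ for every $\bar a$. By Lemma 6,
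$$L_n\to^+\mathsf{loop}\bigl(v_n,\underline{h(e,n)},\underline e,\underline{n+1},\bar a\bigr).$$

Suppose machine $e$ does not halt. For any $\bar a$, (C2) gives a least $m$ with $v_m=\mathsf{false}$. Then $L_0\to^*L_m\to^+\mathsf{ok}$, so $R_e$ is confluent.

Suppose machine $e$ halts, and let $N$ be least with $h(e,N)=1$. By (C1), choose $\bar a$ satisfying $\psi_0,\dots,\psi_N$. Then
$$\mathsf{ok}\leftarrow\mathsf{start}(\bar a)\to L_0\to^*L_N\to^+\mathsf{loop}(\mathsf{true},\underline1,\underline e,\underline{N+1},\bar a).$$
The two ends are distinct normal forms, so $R_e$ is not confluent. ∎

## 4. Deciding confluence

We first express joinability in a bounded number of steps by a formula.

**Lemma 8.** Given an LCTRS $R$, terms $s,t$, a tuple $\bar x$ of variables of theory sorts, and $n\in\mathbb N$, one can compute an existential formula $J_n(\bar x)$ with the following properties.

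1. An assignment $\alpha$ of values to $\bar x$ satisfies $J_n$ if and only if $s\alpha$ and $t\alpha$ reach a common term in at most $n$ steps each.
2. For fixed $R,s,t,\bar x$, the formulas $J_n$ together contain only finitely many theory symbols.
3. If $R$ has no fresh variables, then $J_n$ is a constraint.

*Proof.* A *symbolic term* is built from variables, non-value function symbols, and *boxes* $\langle a\rangle$. The content $a$ of a box is a theory term, whose variables we call *parameters*. A box counts as a constant of the sort of $a$.

For an assignment $\alpha$ to the parameters, let $U^\alpha$ be obtained from $U$ by replacing each box with the value of its content. The terms $U$ and $U^\alpha$ have the same positions, and the values in $U^\alpha$ occur exactly at the positions of boxes.

Define a constraint $\mathrm{Eq}(U,V)$ as follows. If $U$ and $V$ agree after each box is replaced by its sort, it is the conjunction of the equations between corresponding box contents. Otherwise it is $\mathsf{false}$. Then $U^\alpha=V^\alpha$ if and only if $\alpha$ satisfies $\mathrm{Eq}(U,V)$.

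For each $U$ we compute a finite set of pairs $(\gamma,V)$, with $\gamma$ a constraint, such that:

> $(*)$ $U^\alpha\to w$ if and only if, for one of these pairs, some extension $\beta$ of $\alpha$ satisfies $\gamma$ and $V^\beta=w$.

For each position $p$ with $U|_p=f(\langle a_1\rangle,\dots,\langle a_r\rangle)$ and $f$ an operation, include the pair
$$\bigl(\mathsf{true},\ U[\langle f(a_1,\dots,a_r)\rangle]_p\bigr).$$
These pairs describe exactly the calculation steps.

Next, consider a rule $\ell\to r\ [\psi]$ and a position $p$ where $U|_p$ has the sort of $\ell$. For each variable $y$ of $\ell$, fix one position $q_y$ of $y$ in $\ell$ and put $\theta(y)=U|_{pq_y}$. Discard this rule and position if some $\theta(y)$ does not exist, has the wrong sort, or is not a box although $y$ is logical. In these cases the rule cannot apply at $p$ in any $U^\alpha$.

For each fresh variable $y$, put $\theta(y)=\langle z_y\rangle$ with a new parameter $z_y$. Include the pair
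$$\bigl(\mathrm{Eq}(U|_p,\ell\theta)\wedge\psi^\theta,\ U[r\theta]_p\bigr).$$
Here the values in $\ell$ and $r$ are boxed, and $\psi^\theta$ is obtained from $\psi$ by replacing each variable $y$ with the content of $\theta(y)$.

If $\beta$ satisfies this constraint, then $y\mapsto\theta(y)^\beta$ is a permitted substitution for a step at $p$. Conversely, the substitution $\sigma$ of any such step satisfies $\sigma(y)=\theta(y)^\alpha$ on $\mathrm{Var}(\ell)$, and we may put $\beta(z_y)=\sigma(y)$ for fresh $y$. This proves $(*)$.

Now box the values and the variables $\bar x$ in $s$ and $t$. Iterate the construction at most $n$ times, conjoining the constraints and always choosing new parameters. This yields finite sets $D_n(s)$ and $D_n(t)$ of pairs, including the pair with constraint $\mathsf{true}$ for zero steps. Put
$$J_n=\exists\bar z\bigvee_{(\gamma,V)\in D_n(s)}\ \bigvee_{(\gamma',V')\in D_n(t)}\bigl(\gamma\wedge\gamma'\wedge\mathrm{Eq}(V,V')\bigr),$$
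where $\bar z$ lists the new parameters.

Property 1 follows from $(*)$ by induction. The formulas use only theory symbols of $R,s,t$, Boolean symbols, and equality on the finitely many sorts involved. This gives property 2. New parameters arise only from fresh variables, which gives property 3. ∎

**Lemma 9.** If $\mathrm{Sat}(M)$ is decidable, then non-confluence of terminating LCTRSs over $M$ is semi-decidable.

*Proof.* Apply $(*)$ to an ordinary term $u$ with its values boxed. Then $u$ is a normal form if and only if all the constraints $\gamma$ are unsatisfiable. Likewise, with the values of $w$ boxed, $u\to w$ if and only if some $\gamma\wedge\mathrm{Eq}(V,w)$ is satisfiable. Both properties are therefore decidable.

Search for a term with reductions to two distinct normal forms. For a terminating system, such a term exists exactly when confluence fails. ∎

### Proof of Theorem 1

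Part (c) follows from Proposition 7 and Lemma 9.

**Necessity in (a) and (b).** Suppose $\mathrm{CR}_0(M)$ is decidable, as it is whenever $\mathrm{CR}(M)$ is. By (c), $M$ has no clock. Given a constraint $\varphi$ with variables $\bar x$, take constants $\mathsf a,\mathsf b$ of a new sort and the rules
$$g(\bar x)\to\mathsf a\ [\varphi],\qquad g(\bar x)\to\mathsf b\ [\varphi].$$
This system terminates and has no fresh variables. It is confluent if and only if $\varphi$ is unsatisfiable. Hence $\mathrm{Sat}(M)$ is decidable.

**Sufficiency in (a), (b) and (d).** In all three cases $\mathrm{Sat}(M)$ is decidable. Given a terminating system $R$, run the search of Lemma 9. In parallel, search for an $n$ such that, for every constrained critical pair $s\approx t\ [\varphi]$, the sentence
$$\forall\bar x\,(\varphi\Rightarrow J_n)\tag{$\dagger$}$$
is true. Here $\bar x$ lists $\mathrm{Var}(\varphi)$, and $J_n$ is given by Lemma 8.

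The test $(\dagger)$ is effective. In case (a), $\varphi\wedge\neg J_n$ is a constraint. In case (b), it becomes one after eliminating the quantifiers of $J_n$. In case (d), $(\dagger)$ is equivalent to a $\forall\exists$-sentence.

If the second search succeeds, then $R$ is confluent by Lemma 5. If $R$ is not confluent, the first search succeeds. It remains to show that the second search succeeds when $R$ is confluent.

Suppose it does not. There are finitely many critical pairs, and $J_n$ implies $J_{n+1}$. So one fixed pair violates $(\dagger)$ for every $n$. For this pair, consider the computable sequence
$$\varphi\wedge\neg J_0,\quad\varphi\wedge\neg J_1,\quad\varphi\wedge\neg J_2,\quad\dots$$
Each member is satisfiable and implies the earlier ones. The sequence has finitely many symbols and free variables by Lemma 8. In case (b), this remains true after quantifier elimination.

A common solution would give a non-joinable value instance, so none exists. The sequence is therefore a clock in cases (a) and (b), and a universal clock in case (d). This contradicts the hypothesis. ∎

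In particular, whenever $\mathrm{CR}_0(M)$ is decidable at all, this one procedure decides it, given a constraint solver for $M$.

## 5. Concrete theories

We use one criterion for excluding universal clocks.

**Lemma 10.** Suppose that for every finite set $C$ of values and every tuple $\bar x$ of variables, there is a finite set $T$ of assignments to $\bar x$ with the following property: every assignment to $\bar x$ is the image of a member of $T$ under an embedding $M\to M$ that fixes $C$ pointwise. Then $M$ has no universal clock.

*Proof.* Consider a finitely satisfiable sequence of universal formulas with free variables $\bar x$ and values in $C$. If such a formula holds at the image of $\bar b$ under an embedding fixing $C$, then it holds at $\bar b$. Every initial segment of the sequence therefore has a solution in $T$. Since $T$ is finite, one member satisfies infinitely many initial segments, and hence the whole sequence. ∎

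### Proof of Theorem 2

**(a)** Suppose that $\theta_0(x),\theta_1(x),\dots$ is a computable sequence of constraints over finitely many symbols. Suppose also that each has finitely many solutions, and that these solutions together cover an infinite sort. Then $(\neg\theta_n)$ is a clock, and it remains one in every expansion.

Such sequences are obtained by enumerating the following constraints. Integer constants and multiples abbreviate repeated successors or sums.

- For $\mathbb N$: $x=0+n$, with $n\in\mathbb N$.
- For $\mathbb Z$: $x=0+n\ \vee\ x+n=0$, with $n\in\mathbb N$.
- For $\mathbb Q^d$ with basis $e_1,\dots,e_d$: $mx+\sum a_ie_i=\sum b_ie_i$, with $m\ge1$ and $a_i,b_i\in\mathbb N$.
- For words: $x=w$, with $w$ the empty word or a concatenation of letters.
- For a field with finite transcendence basis $\bar t$: $P(x,\bar t)=0$, with $P$ a nonzero polynomial over $\mathbb Z$, or over $\mathbb F_p$ in characteristic $p$.

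In the last case, $P(X,\bar t)$ is nonzero because $\bar t$ is algebraically independent, so it has finitely many roots. Now apply Theorem 1(c).

**(b)** By Theorem 1(a), we may assume that $\mathrm{Sat}(M)$ is decidable, and it suffices to construct a clock. We use Kleene's classical result that there is an infinite computable binary tree $K$ with no computable infinite path.

For binary words, define $k_\varepsilon=0$ and $k_{wb}=3k_w+2b$. Let $\theta_w(x,y)$ be the constraint
$$y>0\ \wedge\ k_w\,y\le3^{|w|}x\le(k_w+1)\,y.$$
In an ordered abelian group, $\theta_{w0}$ and $\theta_{w1}$ are incompatible, and each implies $\theta_w$. For any $g>0$, the pair $(k_wg,\,3^{|w|}g)$ satisfies $\theta_w$.

Let $\varphi_n$ be the disjunction of the $\theta_w$ with $w\in K$ and $|w|=n$. Each $\varphi_n$ is satisfiable, and $\varphi_{n+1}$ implies $\varphi_n$.

Suppose $(a,b)$ satisfied every $\varphi_n$. For each $n$ there would be exactly one word $w$ of length $n$ with $\theta_w(a,b)$, and these words would form a path through $K$. Ground constraints are decidable, so this path would be computable. This is impossible, so $(\varphi_n)$ is a clock.

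**(c)** We apply Lemma 10 and Theorem 1(d).

By the Ryll-Nardzewski theorem [9], the automorphism group of a countable $\omega$-categorical structure has finitely many orbits on tuples of each length. The same then holds for the pointwise stabiliser of a finite set $C$. Take $T$ to be a set of representatives of its orbits.

For $(\mathbb Z,<)$, let the integers in $C$ lie in $[-c,c]$, and consider $k$ integer variables. Given an assignment, let $a_1<\dots<a_j$ be its distinct entries above $c$. Map $c+i$ to $a_i$, proceed symmetrically below $-c$, and fix $[-c,c]$. This extends to a strictly increasing map $\mathbb Z\to\mathbb Z$. Hence we may take $T=[-c-k,c+k]^k$, with arbitrary truth values for any Boolean variables.

The same argument works for $(\mathbb N,<)$. In both structures, sentences are decidable by Presburger's theorem.

**(d)** Nontrivial rational vector spaces and algebraically closed fields have effective quantifier elimination in the usual sense [9, Chapter 3]. This implies our version: treat values as free variables, and remove Boolean variables by case distinction. The operations are computable, so $\mathrm{Sat}(M)$ is decidable.

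Consider a finitely satisfiable set of constraints with finitely many variables, whose values lie in a finite set $C$. By the compactness theorem, it has a solution $\bar b$ in an elementary extension of $M$.

The subspace, or subfield, generated by $C$ and $\bar b$ embeds into $M$ over $C$. For vector spaces this holds because $M$ has infinite dimension. For fields it holds because $M$ is algebraically closed of infinite transcendence degree. The image of $\bar b$ is a solution in $M$. Thus $M$ has no clock, and Theorem 1(b) applies. ∎

## 6. One rule: proof of Theorem 3

Let $f:\mathsf{Int}\to\mathsf{Int}$. Every system of the stated form terminates. Calculation steps reduce the number of operation symbols. Rule steps preserve that number and reduce the sum of the absolute values of the integers in the term. Lemma 9 therefore gives the upper bound.

For hardness, we use that halting of two-counter machines started with zero counters is $\Sigma^0_1$-complete [10]. Take such a machine with states $1,\dots,K-2$ and initial state $1$. Name its counters by the primes $2$ and $3$.

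For $z\ge1$ and $1\le q<K$, write $\lceil z,q\rceil=Kz+q$. Define a relation $\rhd$ on integers by the following clauses, where $q$ ranges over the non-halting states.

1. If $\gcd(z,6)=1$, then $\lceil z,K-1\rceil\rhd0$ and $\lceil z,K-1\rceil\rhd\lceil z,1\rceil$.
2. If $5\nmid z$, then $\lceil z,q\rceil\rhd0$.
3. Suppose $5\mid z$, and $q$ increments counter $p$ and goes to $q'$. Then $\lceil z,q\rceil\rhd\lceil pz/5,q'\rceil$.
4. Suppose $5\mid z$, and $q$ decrements counter $p$ and goes to $q'$, or goes to $q''$ if that counter is zero. Then $\lceil z,q\rceil\rhd\lceil z/(5p),q'\rceil$ if $p\mid z$, and $\lceil z,q\rceil\rhd\lceil z/5,q''\rceil$ otherwise.

Since $p<5$, the relation $x\rhd y$ implies $0\le y<x$.

Write $z=30w+r$ with $w\ge0$ and $1\le r\le30$. The applicable clauses depend only on $r$ and the state, and each target is an affine function of $w$ with integer coefficients. We can therefore compute a constraint
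$$\varphi\ =\ w\ge0\ \wedge\ \bigvee_i\bigl(x=30K\cdot w+b_i\ \wedge\ y=c_i\cdot w+d_i\bigr)$$
such that $\exists w\,\varphi$ defines $\rhd$. Consider the rule $f(x)\to f(y)\ [\varphi]$.

Only clause 1 gives an integer two successors, and $f(0)$ is a normal form. By Lemma 5, the rule is confluent if and only if $\lceil z,1\rceil\rhd^*0$ for all $z\ge1$ coprime to $6$.

Write such a $z$ as $5^nu$ with $\gcd(u,30)=1$. If the machine is in state $q$ with counters $a,b$ after $j\le n$ steps, then the unique $\rhd$-sequence from $\lceil z,1\rceil$ reaches $\lceil 2^a3^b5^{n-j}u,\,q\rceil$ after $j$ steps.

If the machine never halts, clause 2 takes every such sequence to $0$ at step $n+1$. If it halts after $n$ steps, the sequence for $z=5^n$ ends at a nonzero integer. So the rule is confluent exactly when the machine does not halt. ∎

## 7. Limits: proof of Theorem 4

**(a)** Satisfiability over $(\mathbb N,S)$ is decidable by Presburger's theorem. With finitely many variables and values, there are only finitely many constraints up to equivalence. Hence there is no clock, and $\mathrm{CR}_0(\mathbb N,S)$ is decidable.

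The expansion by the successor function $\mathrm{suc}$ has a clock. Take the systems $R_e$ of Section 3 over this expansion. Their constraints do not mention $\mathrm{suc}$. Regard $\mathrm{suc}$ as a term symbol and add the rule
$$\mathrm{suc}(x)\to y\ [S(x,y)].$$
This gives an LCTRS over $(\mathbb N,S)$ with the same terms and the same rewrite relation as $R_e$. Proposition 7 and Lemma 9 give $\Pi^0_1$-completeness.

**(b)** Replacing $A$ by a Turing equivalent c.e. set, assume that $A$ is infinite and coinfinite. The theory $M_A$ has sorts $I=\mathbb N$, $P=P_0\sqcup P_1$ and $Q=\mathbb N^3$, where
$$P_0=\{[e,j]:e\in A,\ j\in\mathbb N\},\qquad P_1=\{(e,j):e,j\in\mathbb N\}.$$
Its operations $p:P\to I$ and $q:Q\to P$ are
$$p[e,j]=p(e,j)=e,\qquad q(e,j,l)=(e,j).$$
We code $[e,j]$ by $j$ and the position of $e$ in a computable repetition-free enumeration of $A$. Then the syntax and the operations are computable.

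*Satisfiability is decidable.* Let $\varphi$ have $k$ variables, and let $N$ exceed all coordinates of its values. Suppose that $\varphi$ has a solution.

If the solution uses an element $[e,j]$ that is not a value in $\varphi$, replace that element throughout by $(e,j')$, with $j'$ unused in both $\varphi$ and the solution. The new element has the same $p$-image. Neither element is denoted by any other $P$-term of $\varphi$ than the variables being reassigned. So no equation changes its truth value.

After these replacements, apply one permutation of $\mathbb N$ to all coordinates of the assigned elements outside $P_0$. Choose it to fix $0,\dots,N-1$ and to move the at most $3k$ numbers used below $N+3k$. This again preserves the truth values of all equations. A finite search therefore decides satisfiability.

*The set $A$ reduces to $\mathrm{CR}(M_A)$.* For a value $e\in I$, consider the terminating system
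$$g(y)\to\mathsf{ok}\ [p(y)=e],\qquad g(y)\to g'(y)\ [p(y)=e],\qquad g'(y)\to\mathsf{ok}\ [q(u)=y].$$
By Lemma 5, it is confluent exactly when every $y$ with $p(y)=e$ lies in the image of $q$. This holds if and only if $e\notin A$.

*The problem $\mathrm{CR}(M_A)$ is decidable with oracle $A$.* Let $E$ be the set of even numbers. With oracle $A$, compute a permutation of $\mathbb N$ taking $A$ onto $E$. Acting on first coordinates, it gives an isomorphism $M_A\to M_E$, along which we translate the input system. It remains to show that $\mathrm{CR}(M_E)$ is decidable.

A parity-preserving permutation of first coordinates, together with arbitrary permutations of second and third coordinates, is an automorphism of $M_E$. Hence any element can be moved to one with coordinates below $N+2$, by an automorphism fixing all elements with coordinates below $N$. This has two consequences.

First, the outermost quantifier of a sentence can be replaced by a computable finite conjunction or disjunction. Recursion then decides all first-order sentences.

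Second, any $k$-tuple can be moved to one with coordinates below $N+2k$, while fixing all elements with coordinates below $N$. By Lemma 10, $M_E$ has no universal clock.

Theorem 1(d) now shows that $\mathrm{CR}(M_E)$ is decidable. ∎
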